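# One short reduction for surjective $C_6$-homomorphism and related colouring problems on bipartite graphs of diameter four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campos, Gomes, Ibiapina, Lopes, Sau and Silva proved that retraction, edge-surjective homomorphism and surjective homomorphism to the 6-cycle are NP-complete on bipartite graphs of diameter at most four, as are 3-precolouring extension and fall 3-colouring. We prove all of these results, and their consequence for biclique partitions, by one linear-size reduction from 1-in-3 SAT. The graph is defined by a single adjacency rule. One observation about this rule both excludes degenerate colourings and recovers the truth assignment.

## 1. Introduction

A *homomorphism* $G\to H$ is a map $V(G)\to V(H)$ that sends edges to edges. It is *surjective* if every vertex of $H$ has a preimage, and *edge-surjective* if every edge does. A *retraction* of $G$ to a subgraph $C$ is a homomorphism $G\to C$ that fixes every vertex of $C$.

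All graph colourings are proper. A *fall* 3-colouring is one in which every vertex has neighbours of both other colours. A *biclique* is a complete bipartite subgraph with both sides nonempty. The *bipartite complement* of a bipartite graph is obtained by exchanging edges and non-edges between its two sides.

We prove the main results of Campos et al. [2], with all their additional restrictions.

**Theorem.** *The following problems are NP-complete for bipartite graphs $G$ of diameter at most four, with sides $P$ and $Q$.*

1. *Does $G$ have a surjective homomorphism to $C_6$?*
2. *Does $G$ have an edge-surjective homomorphism to $C_6$?*
3. *Does $G$ retract to a given induced 6-cycle $C$? This is hard even if $V(C)\cap P$ dominates $Q$ and each vertex of $V(C)\cap P$ is within distance two of every vertex of $P$.*
4. *Does a given partial 3-colouring extend to a 3-colouring of $G$? This is hard even if every vertex of $Q$ has a precoloured neighbour.*
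5. *Does $G$ have a fall 3-colouring?*
6. *Can the vertices of the bipartite complement of $G$ be partitioned into three bicliques?*

### Previous proofs

For bipartite graphs without the diameter bound, hardness of problem 2 is due to Vikas [9], of problem 3 to Feder, Hell and Huang [4], of problem 4 to Kratochvíl [6], and of problem 5 to Laskar and Lyle [7]. Hardness of problem 6 was stated in [5], with a gap that was identified and repaired in [2].

Problem 1 was open for a long time (see [1]). The difficulty is that no vertex has a prescribed image, so any auxiliary vertex of a reduction might supply a missing value. Three proofs are known to us.

* **Vikas [10]** gave the first proof. His construction adds quadratically many vertices.
* **Campos et al. [2]** gave a simpler, linear-size proof in two stages. They reduce hypergraph 2-colouring to problem 3, using thirteen new vertices per hyperedge. They then attach three six-vertex gadgets to every vertex of $P\setminus V(C)$ to rule out degenerate homomorphisms. Each stage has its own case analysis, and problem 5 uses a third reduction.
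* **Zhuk [11]** proved that it is NP-hard to decide whether a 3-uniform hypergraph has a surjective 3-colouring with no rainbow edge. Hardness of problem 1 follows by adding all pairs of vertices as edges and taking the incidence graph. Zhuk gives two arguments. The first uses fourteen families of constraints and five cases, and the second uses a classification of polymorphisms. Both produce at least quadratically many constraints. Chen [3] reproved the result within a general algebraic framework.

### What is new

The contribution is the proof. One graph serves for all six problems. There is no intermediate problem, and nothing is added to control surjectivity or the diameter: the edges that encode the formula already do both. The only result we use is the NP-completeness of 1-in-3 SAT.

Some ingredients have precedents. Representing Boolean variables by six vertices each, together with three shared vertices, is the encoding in Zhuk's second argument and in [3]. Passing a colour through two common neighbours, as in $(*)$ below, is the link of Kratochvíl [6] that is also used in [2]. The use of three vertices that dominate one side, and the resulting diameter bound, come from [2].

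## 2. The construction

An instance $\varphi$ of **1-in-3 SAT** consists of variables $x_1,\dots,x_n$ and $m$ clauses, each a triple of literals. We call $\varphi$ *satisfiable* if some truth assignment makes exactly one entry of each clause true. Deciding this is NP-complete [8].

Let
$$L=\{0,\,1,\,x_1,\,\bar x_1,\dots,x_n,\,\bar x_n\},$$
where $0$ and $1$ are the constants false and true, with $\bar0=1$ and $\bar1=0$. Throughout, $i,j,k$ denote distinct elements of $\{1,2,3\}$.

Define a bipartite graph $G$ with sides $P$ and $Q$ as follows.

* $P\subseteq L^3$ consists of all orderings $p=(p_1,p_2,p_3)$ of the clauses of $\varphi$ and of the *trivial clauses* $(a,\bar a,0)$, for $a\in L$. In particular, $P$ contains the three *anchors*
$$h_1=(1,0,0),\qquad h_2=(0,1,0),\qquad h_3=(0,0,1).$$
* $Q$ has a vertex $q_{ij}(a)$ for each $a\in L$ and each ordered pair $i\ne j$. Its neighbourhood is
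$$N\bigl(q_{ij}(a)\bigr)=\{p\in P: p_i=a\}\cup\{h_j\}.$$

The construction takes polynomial time and is symmetric in the three positions. It has linear size: $|P|\le 6m+6n+3$, $|Q|=12n+12$, and there are at most $6|P|+|Q|$ edges.

**Distances.** Every vertex of $Q$ is adjacent to an anchor. Every $p\in P$ is within distance two of every anchor $h_j$, through $q_{ij}(p_i)$. Hence vertices on opposite sides are within distance three. Since no vertex is isolated, $G$ has diameter at most four.

## 3. Correctness

Call a colouring of a bipartite graph *full* if every colour occurs on both sides.

**Proposition.** *The following are equivalent:*

* (a) *$\varphi$ is satisfiable;*
* (b) *$G$ has a fall 3-colouring;*
* (c) *$G$ has a full 3-colouring.*

*Proof.* **(a) ⇒ (b).** Under a satisfying assignment, every $p\in P$ has exactly one true entry. Colour $p$ with the position of that entry. In particular, $h_j$ gets colour $j$.

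Consider $q_{ij}(a)$. If $a$ is true, the colours of its neighbours are exactly $i$ and $j$. If $a$ is false, no neighbour has colour $i$, and the two orderings of $(a,\bar a,0)$ with $a$ in position $i$ are neighbours of colours $j$ and $k$. In both cases $q_{ij}(a)$ sees exactly two colours, and we give it the third. When $a$ is false, this colour is $i$.

Finally, if $p\in P$ has colour $k$, then $p_i$ and $p_j$ are false. So its neighbours $q_{ij}(p_i)$ and $q_{ji}(p_j)$ have colours $i$ and $j$.

**(b) ⇒ (c).** In a fall colouring, if a colour occurs on one side, then both other colours occur on the opposite side. Applying this twice shows that each side has all three colours.

**(c) ⇒ (a).** Let $f$ be a full 3-colouring. We use one observation.

> $(*)$ Suppose that $f(h_j)$, $f(h_k)$ and $c$ are three distinct colours. If $p,r\in P$ satisfy $p_i=r_i$ and $f(p)=c$, then $f(r)=c$.

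Indeed, $q_{ij}(p_i)$ is adjacent to $p$ and $h_j$, so it has colour $f(h_k)$. Likewise $q_{ik}(p_i)$ has colour $f(h_j)$. Both are adjacent to $r$, so $f(r)=c$.

*Step 1: the anchors have distinct colours.* They cannot all have the same colour, since that colour would then be missing from $Q$. Suppose they use exactly two colours. By symmetry, assume $f(h_1)=f(h_2)\ne f(h_3)$, and let $c$ be the third colour. Then $(*)$ applies to $c$ in positions $1$ and $2$. Since $f$ is full, some $p\in P$ has colour $c$. This colour passes along
$$(p_1,p_2,p_3)\ \xrightarrow{\ \text{position }1\ }\ (p_1,0,\bar p_1)\ \xrightarrow{\ \text{position }2\ }\ (1,0,0)=h_1,$$
contradicting $f(h_1)\neq c$.

*Step 2: reading off the assignment.* Rename the colours so that $f(h_i)=i$ for all $i$. By $(*)$, whether $f(p)=i$ depends only on $p_i$. So there are maps $t_1,t_2,t_3\colon L\to\{0,1\}$ such that, for $p\in P$, we have $t_i(p_i)=1$ exactly when $f(p)=i$. As each vertex has exactly one colour,
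$$t_1(p_1)+t_2(p_2)+t_3(p_3)=1\qquad\text{for all }p\in P. \tag{1}$$

We have $t_i(0)=0$, because $h_j$ has entry $0$ in position $i$ and has colour $j$. Applied to the orderings of $(a,\bar a,0)$, equation (1) therefore gives $t_i(a)+t_j(\bar a)=1$ for all $i\ne j$. Hence
$$t_i(a)=1-t_k(\bar a)=t_j(a).$$
Thus $t_1,t_2,t_3$ are the same map $t$, and $t(\bar a)=1-t(a)$. So $t$ is a truth assignment, and by (1) it makes exactly one entry of each clause true. ∎

## 4. Proof of the Theorem

All six problems are in NP, and $G$ has diameter at most four. It remains to restate the Proposition in the language of each problem.

**Problems 5 and 6.** Problem 5 is condition (b). A biclique of the bipartite complement corresponds exactly to an independent set of $G$ that meets both sides. So problem 6 is condition (c).

**Problem 4.** Precolour each anchor $h_i$ with $i$. Every vertex of $Q$ then has a precoloured neighbour. If $\varphi$ is satisfiable, the colouring built in (a) ⇒ (b) is an extension. Conversely, $q_{ij}(1)$ is adjacent to $h_i$ and $h_j$, so every extension gives it colour $k$. Every extension is therefore full, and its existence implies that $\varphi$ is satisfiable.

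**Problems 1, 2 and 3.** The only neighbours of $q_{ij}(1)$ are $h_i$ and $h_j$. Hence
$$C=\bigl(h_1,\ q_{12}(1),\ h_2,\ q_{23}(1),\ h_3,\ q_{31}(1)\bigr)$$
is an induced 6-cycle. The restrictions in problem 3 were checked at the end of Section 2.

View $C_6$ as the graph on $u_1,u_2,u_3,v_1,v_2,v_3$ with edges $u_cv_d$ for $c\ne d$. A 3-colouring $f$ of $G$ gives a homomorphism to $C_6$ by
$$p\mapsto u_{f(p)}\quad(p\in P),\qquad q\mapsto v_{f(q)}\quad(q\in Q).$$
Since $G$ is connected, every homomorphism $G\to C_6$ has this form, up to exchanging the letters $u$ and $v$. It is surjective exactly when $f$ is full. So problem 1 is condition (c).

If $\varphi$ is satisfiable, the colouring built in (a) ⇒ (b) uses all three colours on each side of $C$. Its homomorphism $g$ therefore restricts to an isomorphism $C\to C_6$, and $(g|_C)^{-1}\circ g$ is a retraction to $C$. A retraction to $C$ is edge-surjective, an edge-surjective homomorphism to $C_6$ is surjective, and a surjective one implies that $\varphi$ is satisfiable. So problems 2 and 3 are also equivalent to the satisfiability of $\varphi$. ∎

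## 5. Remarks

**More colours.** The diameter-three hardness results of [2] for $s\ge4$ colours follow by the padding used there. Repeat the following $s-3$ times: add two nonadjacent vertices, one to each side, each adjacent to all earlier vertices on the opposite side. Any two vertices on the same side now have a common neighbour, so the diameter is at most three.

In a full $s$-colouring, each added pair must share a colour that occurs nowhere else, which leaves a full 3-colouring of $G$. Conversely, giving each pair its own new colour extends the colouring built in (a) ⇒ (b) to a full fall $s$-colouring. Section 4 then applies with three changes: replace $C_6$ by $K_{s,s}$ minus a perfect matching, enlarge $C$ to the subgraph induced by $C$ and the added vertices, and precolour the added vertices too.

**Diameter three with three colours.** This case was left open in [2], and we make no claim about it.
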